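# Self-stabilisation with Logarithmic Memory in Anonymous Dynamic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anonymous devices whose links change at every round can compute any function of the frequencies of their inputs. When the number $n$ of devices is unknown, existing algorithms either recover from memory corruption or run in finite memory, and it has been open whether one algorithm can do both. We give a deterministic algorithm that does. From every initial configuration it eventually outputs the exact frequencies and uses $O(\log n)$ bits per device, whatever the corruption. This space is optimal. The algorithm rests on a form of spreading whose time limit is backed by evidence about the size of the network, and is withdrawn when that evidence cannot be found. We also prove that no finite-state solution can bound the time of its last error, and determine which memory guarantees survive when the network may be disconnected.

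## 1. Introduction

*Anonymous dynamic networks* model systems of identical devices, such as mobile sensors or robot swarms, whose links never stop changing. Without a leader or global knowledge, such a network computes exactly the functions of the frequencies of its inputs [9]. An algorithm that computes these frequencies is therefore called *universal*.

Small, unreliable devices need two further properties. The algorithm should be *self-stabilising*, that is, eventually correct from any initial state, and it should be *finite-state*. Di Luna and Viglietta [11] obtain each property separately, and obtain both when $n$ is known. Viglietta [15, Open Problem 9] asks whether both can be had in connected networks of unknown size. The difficulty is that stale information must time out, and no fixed time limit suits all networks. A limit that only grows preserves a corrupted value forever. A limit that may shrink can be driven up and down by the adversary who chooses the links.

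In this paper we solve the problem, starting from the *spreading* construct of Damiani and Viroli [7]. Their spreading self-stabilises because stale values must progress towards a top element while correct values advance along a frontier. We make the devices *record* the advance of the frontier. A spreading that misses its time limit then leaves evidence that the network is large. Auditing this evidence removes corrupted limits and protects justified ones.

Let $\tau$ be such that the union of any $\tau$ consecutive communication graphs is connected, so that $\tau=1$ for connected networks. Let $\beta$ be the size in bits of the largest initial state. "Finite-state" has three natural readings, and we settle all of them, always with $n$ unknown.

| Bound on the size of states | $\tau$ known | $\tau$ unknown |
|---|---|---|
| $f(n,\tau)$ from the first round on | impossible | impossible |
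| $f(n,\tau)$ from some round on | **$O(\log n\tau)$**, optimal in $n$ | impossible |
| $g(n,\tau,\beta)$ at all times | possible | $O(\log n\tau+\beta)$ |

Our main algorithm bounds the *number* of rounds with a wrong output, but not the time of the last one. We prove that no finite-state algorithm can bound the latter. We also show that, even with unlimited memory, recovery time must depend on the corrupted data, as conjectured in [11]. Finally, for uncorrupted starts we give a finite-state algorithm that stabilises in $O(n)$ rounds. This improves on the quadratic bound of [11] and answers [15, Open Problem 8].

Section 2 explains the mechanism on examples, and Section 3 fixes the model. Section 4 defines audited spreading, and Section 5 states what it guarantees. Section 6 derives the universal algorithm, Section 7 gives the impossibility results, and Section 8 presents two extensions. Sections 9 and 10 discuss related work and conclude. The proofs are in the appendices.

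## 2. Spreading in a Changing Network

### 2.1 Basic Ingredients

In a spreading [7], each device takes the minimum of a local value and of the values of its neighbours, after applying a function to the latter. The function must be monotone and *progressive*: it strictly increases every value below the top. If the order has no infinite ascending chain, the result self-stabilises once the network stops changing.

We use the two halves of that argument in a network that never stops changing, with maxima in place of minima.

- **Progress.** Clocks spread under the successor function. The largest clock advances at every round, so a corrupted clock runs out.
- **Frontier.** While a value has reached some but not all devices of a connected network, every round takes it to a new device.

Suppose that a spreading is incomplete after $L$ rounds, and that each device has noted when the value reached it. Then every number in $\{1,\dots,L\}$ has been noted by some device. This distributed record is small at each device, and it can be checked later, whatever happens to the links.

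### 2.2 Examples

**Example 2.1** (A fixed top fails). To detect a source, let it hold $0$, and let every other device take one plus the least value among itself and its neighbours. If there is no source, the values grow forever. If values above $L$ are replaced by "no source", the answer is wrong on long rings.

**Example 2.2** (A late spreading leaves evidence). A value starts at one end of a path of seven devices, with time limit $4$. It misses two devices, but four others note the arrival times $1,2,3,4$. The limit is doubled, and the devices repeatedly check that these four numbers are present. The check always succeeds. A corrupted limit of $2^{100}$ would instead require more numbers than seven devices hold, so it is discarded.

## 3. The Model

### 3.1 Device Computation and Network Evolution

A network is a set $V$ of $n$ devices with a sequence $G_1,G_2,\dots$ of undirected simple graphs on $V$. It is *$\tau$-connected* if the union of any $\tau$ consecutive graphs is connected. Each device $v$ has an incorruptible input $\lambda(v)\in\{1,\dots,m\}$, where $m\ge2$ is fixed. We write $n_z$ for the number of devices with input $z$.

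States are finite bit strings. Round $t$ leads from time $t-1$ to time $t$. In it, each device sends its state to its neighbours in $G_t$. It then computes a new state from its input, its state and the multiset it received. All devices use the same deterministic rule, and the output is a function of the state. Our algorithms read ill-formed strings as fixed default values. Parallel links of polynomial multiplicity, allowed in [11], would change only constants in our bounds.

### 3.2 The Self-stabilisation Property

**Faulty time.** A time is *faulty* if some device's output differs from $(n_1/n,\dots,n_m/n)$.

**Self-stabilisation.** An algorithm is *universal and self-stabilising* if every execution, from every initial configuration, has finitely many faulty times. This is the notion used in [11].

**Eventual space.** An algorithm has *eventual space* $f$ if, in every execution, all states have at most $f(n,\tau)$ bits from some time on.

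**Boundedness.** An algorithm is *bounded* if all its states have at most $g(n,\tau,\beta)$ bits, for some function $g$.

### 3.3 Coordinated Programs

We first program an ideal network that has a global maximum operation. A *coordinated program* has one common state $\sigma$, which determines the output, and a private state $s_v$ at each device. A *step* has three parts.

1. An adversary picks a connected multigraph on $V$ with degrees below $\tau n$. Each device folds its neighbours' private states, one per link, into a *summary* $r_v$ that does not depend on their order.
2. Each device computes an *offer* $y_v$ in a totally ordered set. Let $y=\max_v y_v$.
3. The common state is updated from $(\sigma,y)$, and each private state from $(\sigma,s_v,r_v,y)$.

Local computations may read $\sigma$, $s_v$ and $\lambda(v)$. The program *recovers in $K$ steps with space $S$* if the following holds from any configuration. From the end of step $K$ on, the output is correct, and all states, offers and partial summaries have at most $S$ bits. Here $K\ge1$ and $S$ are functions of $n$ and $\tau$.

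## 4. Audited Spreading

We now define a protocol that runs a coordinated program on a $\tau$-connected network, knowing only $\tau$.

### 4.1 Clocks and Evidence

A *clock* is a pair $(L,c)$. Its *level* $L$ is a power of two, and its *position* satisfies $0\le c<\tau(3L+1)$. Clocks are ordered lexicographically. The positions of a level form a *period*, divided into *slots* of $\tau$ rounds. The slots form four phases, in this order:

- *join*, of $L$ slots;
- *exchange*, of one slot;
- *spreading*, of $L$ slots;
- *alarm*, of $L$ slots.

Besides a clock and its own copies of $\sigma$ and $s$, each device holds:

- its *evidence*, a set $W\subseteq\{1,\dots,\lfloor L/2\rfloor\}$ of at most four numbers;
- a *cursor* $j\in\{1,\dots,\lceil L/2\rceil\}$;
- *working variables*: an alarm flag, a summary $r$, two registers $x_1,x_2$, and four *marks* $\mu_0,\dots,\mu_3\in\{0,\dots,L\}$.

*Clearing* the working variables lowers the flag, empties the summary and registers, and sets the marks to $0$. Registers are compared lexicographically.

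### 4.2 The Rules

In each round a device applies the following three rules.

**(R1) Adopt.** Let $\gamma$ be the largest of its own clock and the clocks it received. Its *peers* are the neighbours that sent $\gamma$. If $\gamma$ exceeds its own clock, the device *joins*: it adopts $\gamma$, clears its working variables, sets $j:=1$, and raises its alarm unless $\gamma$ is in the join phase. It also clears its working variables if $\gamma$ has position $0$.

**(R2) Act.** Let $\gamma$ lie in the $i$-th slot of its phase.

- *Join.* If the device has just joined, it sets $\mu_0:=i$.
- *Exchange.* It folds its peers' private states into $r$. In the last round of the slot it computes its offer $y$ and loads $x_1:=(\sigma,y)$ and $x_2:=(j,e)$. Here $e=1$ if $L=1$ or $j\in W$, and $e=0$ otherwise.
- *Spreading.* For $h=1,2$: if some peer sent a larger $x_h$, it adopts the largest one and sets $\mu_h:=i$.
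- *Alarm.* It raises its alarm if some peer is alarmed or has different registers. If it has just joined, or its alarm has just gone up, it sets $\mu_3:=i$.

**(R3) Advance.** If $c$ is not the last position, the device increments $c$. Otherwise it sets $c:=0$ and ends the period as follows.

- If alarmed, it is *promoted*. It replaces $W$ by the set of its non-zero marks, doubles $L$, and sets $j:=1$.
- If not alarmed, let $x_1=(\sigma^*,y^*)$ and $x_2=(j^*,e^*)$. It performs part 3 of a program step, using $\sigma^*$ and $y^*$. If $e^*=1$, it sets $j:=1+(j^*\bmod\lceil L/2\rceil)$. Otherwise it *resets*: $L:=1$, $W:=\emptyset$, $j:=1$.

Register $x_1$ runs the program. Register $x_2$ audits the evidence, one number per period.

## 5. Audited Spreading Makes Coordinated Programs Self-stabilise

Let $L_0\le2^\beta$ be the largest level in the initial configuration.

**Theorem 5.1** (Simulation). *Suppose that a coordinated program recovers in $K$ steps with space $S$. Then its audited spreading protocol is self-stabilising and bounded, and has eventual space $O(S+\log n\tau)$. Every execution has $O(\tau n(K+L_0))$ faulty times.*

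*Proof.* See Appendix A. ∎

### An Outline of the Proof of Theorem 5.1

We follow the *top clock*, the largest in the network. After the two basic facts of Section 2.1 (Lemmas A.1 and A.2), the proof has four stages.

**A.3 (Expiry).** The top clock soon reaches position $0$. From then on the execution is a sequence of *epochs*, each one a full period of the top clock.

**A.4 (Good epochs).** If all devices join in time and both registers spread completely, the epoch simulates one program step.

**A.5 (Bad epochs).** Otherwise $L<n$ and the level doubles. The promoted devices together hold every number in $\{1,\dots,L\}$, even if the alarm reached only part of the network.

**A.6 (Audit).** A level reached in this way always passes the audit, while a level above $8n$ fails it. Hence there are at most $\lceil\log_2n\rceil$ bad epochs, and the final level is at most $8n$.

## 6. A Universal Coordinated Program

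Each device has a positive integer *label* $\ell$ and possibly a *weight* $w$, which is a positive rational. The devices with a given label form a *class*, and weights are meant to be proportional to class sizes. A link is *open* if exactly one endpoint has a weight. Its *type* is the pair (label of the weighted endpoint, label of the other endpoint).

The program counter and the variables $A,B,C,F,a,b,\omega,Z,\mathit{out}$ are common. The output is $\mathit{out}$. Each test or maximum over all devices takes one step. An undefined operation on common variables, such as a division by zero, causes a jump to line 1.

1. Set $\ell:=\lambda(v)$. Erase the weights and all other variables except $\mathit{out}$.
2. If no device has a weight, the devices with the largest label set $w:=1$.
3. Each device finds the largest type $p$ of its open links and the number $d$ of its links of that type. If there is no open link, go to 7. Let $(A,B)$ be the largest $p$. Devices with $p\ne(A,B)$, or with no open link, set $d:=0$.
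4. Let $a$ and $b$ be the largest values of $d$ in classes $A$ and $B$. Let $\omega$ be the largest weight in class $A$.
5. Call a device *short* if it is in class $A$ with $d<a$, or in class $B$ with $d<b$. If some device is short, let $C$ be the largest label of a short device, and let $F$ be one more than the largest label in the network. All devices of class $C$ erase their weights, the short ones among them set $\ell:=F$, and the program goes to 2.
6. The devices of class $B$ set $w:=\omega a/b$. Go to 2.
7. Set $Z:=(0,\dots,0)$. While some device has a weight, let $(C,z,\omega)$ be the largest triple $(\ell,\lambda,w)$ of a weighted device, add $\omega$ to $Z_z$, and erase the weights of class $C$.
8. Set $\mathit{out}:=Z/(Z_1+\dots+Z_m)$. Go to 1.

Only line 3 looks at the links. Its summary $(p,d)$ can be accumulated one link at a time.

**Proposition 6.1** (Recovery). *This program recovers in $O(n)$ steps with space $O(\log n\tau)$.*

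*Proof.* See Appendix B. ∎

**Theorem 6.2** (Finite-state self-stabilising universal computation). *For every $\tau$ there is a deterministic universal self-stabilising algorithm for $\tau$-connected anonymous networks of unknown size. It is bounded, it has eventual space $O(\log n\tau)$, and each execution has $O(\tau n(n+L_0))$ faulty times.*

*Proof.* Apply Theorem 5.1 to Proposition 6.1. ∎

In particular, if exactly one device has a designated input, that input has frequency $1/n$. The algorithm then also counts the devices.

## 7. Stronger Guarantees Are Impossible

**Theorem 7.1** (Limits). *Let an algorithm be universal and self-stabilising on connected networks.*

1. *If it has eventual space $f$, then $f(n)\ge\log_2n-1$.*
2. *No function of $n$ bounds the size of its states at time $1$.*
3. *No function of $n$ bounds the last faulty time of all its executions.*
4. *Suppose that each execution uses finitely many states. Then there is an initial configuration from which, depending on the links, a faulty time can occur arbitrarily late.*
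5. *If it is self-stabilising on $\tau$-connected networks for every $\tau$, then it has no eventual space bound $f(n,\tau)$.*

*Proof.* See Appendix C. ∎

Part 2 rules out the strictest reading of "finite-state", which is the one adopted in the extended version of [11]. Part 3 is the conjecture of [11] mentioned in Section 1. Part 4 explains why Theorem 6.2 counts faulty times and gives no deadline.

## 8. Extending the Approach

### 8.1 Unknown Connectivity

When $\tau$ is unknown, boundedness is the only one of the three guarantees left. We obtain it by making a wrong answer progress until it overflows.

A *guess* is a pair $(U,q)$, where $U\ge2$ and $q\in\mathbb N^m$ has sum $N$ with $1\le N\le U$. Guesses are ordered by $U$, and then lexicographically by $q$. A device holds a guess and a vector $y\in\mathbb Z^m$ with entries in $[-U^7,U^7]$. It outputs $q/N$.

If a device hears a larger guess, it adopts the largest and sets $y:=0$. Otherwise it adds to each $y_z$ the quantity
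$$N\cdot[\lambda(v)=z]-q_z+U^2\sum_u\operatorname{sgn}\bigl(y_z(u)-y_z(v)\bigr),$$
where $u$ ranges over its neighbours with the same guess. If an entry would leave its range, the device *overflows*: it moves to the next guess and sets $y:=0$.

**Theorem 8.1** (Unknown $n$ and $\tau$). *This algorithm is universal and self-stabilising on $\tau$-connected networks for every $\tau$. Its states always have $O(\log n\tau+\beta)$ bits.*

*Proof.* See Appendix D. ∎

### 8.2 Linear Time without Corruption

Let $\tau=1$, and let all devices start with clock $(1,0)$. A level now has three phases of $L$ rounds, followed by a *resting* position $c=3L$. Devices adopt the largest clock as before. A device is *late* if its most recent join, at its current level, came after the first phase.

The first phase only spreads the clock. In the second, each device starts with its input as its *colour*. At each round it replaces this by the pair (its colour, the multiset of its peers' colours). In the third, devices spread the final colours by set union, each obtaining a set $\Gamma$.

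A final colour records all earlier ones. A resting device can therefore look in $\Gamma$ for the first round of the second phase in which no colour split. In that round every device of colour $A$ had the same number $d_{AB}$ of peers of colour $B$. This gives the equations $d_{AB}|A|=d_{BA}|B|$ of [8, 9].

The device is *satisfied* if it is not late, such a round exists, and the equations have a positive solution that is unique up to scale. It then outputs the resulting frequencies. A resting device stays at rest if it is satisfied and all its neighbours have its clock and its set. Otherwise it moves to $(2L,0)$.

**Theorem 8.2** (Linear time). *On connected networks this algorithm outputs the frequencies from time $16n$ on, using memory polynomial in $n$.*

*Proof.* See Appendix D. ∎

## 9. Related Work and Discussion

### 9.1 Anonymous dynamic networks

History trees give universal algorithms with linear time and growing memory [8, 9]. The closest work to ours is [11], which has three algorithms:

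- a self-stabilising one with unbounded memory, whose time is linear in $\tau n$ and in the length of the corrupted history;
- a finite-state one, not self-stabilising, with polynomial memory and time $\tau(2n^2+n)$;
- one with both properties, which needs $n$ and $\tau$ and uses $O(n^3\log n)$ bits when $\tau=1$.

Deducing class sizes by counting links from both sides is due to [8, 9]. Refining classes through global tests appears in [2, 10]. Section 6 arranges these ideas so that no equation is stored and any configuration leads to a restart. Counting the devices reached by a flood, and doubling an estimate when the flood fails, go back to [13] and are also used in [2, 10, 14]. Those works do not treat arbitrary corruption. We take from [14] the idea of counting disrupted rounds.

### 9.2 Self-stabilisation

Progress, the frontier argument and the stacking of stabilising layers come from [7], where the order and its top element are fixed by the types of the program. Boldi and Vigna [3] give a finite-state universal protocol for static networks. Building on it, Charron-Bost and Penet de Monterno [5] synchronise clocks in dynamic networks by letting periods grow, so their memory depends on the initial state. To our knowledge, evidence that lets such a parameter shrink safely is new.

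The notion of Section 3.2 does not require a closed set of legitimate configurations. In the terminology of [4] it is *pseudo-stabilisation*. Theorem 7.1(4) shows that finite-state algorithms cannot achieve more. Unbounded convergence times also arise for leader election with identifiers in weaker dynamic models [1].

Section 8.1 combines identification by enumeration [12] with the sign rule for average tracking [6].

## 10. Conclusions and Future Work

Universal computation in connected anonymous dynamic networks can be self-stabilising and finite-state without any knowledge of the network size. Logarithmic eventual space is both sufficient and necessary. Theorem 5.1 reduces the design of such algorithms to programming with a reliable global maximum.

Several quantitative questions remain. Our bound on faulty times is quadratic in $n$, and we do not know whether a linear bound is compatible with logarithmic space. It is also linear in $L_0$, and so may be exponential in $\beta$. Theorem 7.1(3) shows only that the last faulty time must depend on the corruption. Finally, our universal program counts links from both sides, so directed networks would need a different one.

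## Appendix A. Proof of Theorem 5.1

Write $\gamma^+$ for the next clock after $\gamma$ in the lexicographic order. The last clock of level $L$ is followed by $(2L,0)$. Call a property of devices *contagious* if its holders keep it and every neighbour of a holder has it by the end of the round.

**Lemma A.1** (Frontier). *Suppose that a property is contagious during a slot, and that some but not all devices have it at the start. Then a new device acquires it in that slot. Hence, if it is contagious for $L$ slots, is held by some device at the start and is lacked by some device at the end, then every slot adds a device and $L<n$.*

*Proof.* The union of the graphs of the slot is connected. So in some round a link leaves the set of initial holders, and its outer endpoint has the property after that round. ∎

**Lemma A.2** (Progress). *If the top clock is $\gamma$, then one round later no clock exceeds $\gamma^+$. If $\gamma$ is not in the last position, the holders of $\gamma^+$ are then exactly the devices that held or heard $\gamma$.*

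*Proof.* A device that has clock $\gamma'$ after (R1) ends the round with a clock at most $\gamma'^+$. Equality holds if $\gamma'$ is not in the last position. Finally, $\gamma'<\gamma$ implies $\gamma'^+\le\gamma$. ∎

**Lemma A.3** (Expiry). *At some time $t_0=O(\tau L_0)$, the top clock has position $0$ and level at most $2L_0$.*

*Proof.* A level above $L_0$ first appears as the top clock $(2L_0,0)$. If this happens by time $\tau-1$, we are done. Otherwise the top clock at time $\tau-1$ has a level $L\le L_0$. By Lemma A.2 it reaches the last position of that level at a time $t$ with $\tau-1\le t\le\tau(3L_0+2)$. We show that $t_0=t+1$ works.

For $t-\tau<k\le t$, let $\gamma_k$ be the clock $t-k$ positions before the last one of level $L$. It lies in the alarm phase. Let $E_k$ be the set of its holders at time $k$. A clock with positive position arises only from its predecessor one round earlier, so every $E_k$ is non-empty.

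*Case 1: for one of these $k$, some device joins a clock at least $\gamma_k$ in round $k+1$.* After any join, a device is alarmed or in a join phase. Its alarm stays up until it joins again or is promoted, and a promotion also puts it in a join phase. A join phase is more than $\tau$ rounds from the end of its period. So, up to time $t+1$, this device ends periods only by promotion. Its clock therefore moves at least to the next clock in every round, and is at least $(2L,0)$ at time $t+1$. By Lemma A.2 the top clock is then $(2L,0)$.

*Case 2: there is no such join.* Then all the sets $E_k$ equal one set $E$. No link in these $\tau$ rounds has exactly one endpoint in $E$, since the endpoint with the smaller clock would make such a join. By $\tau$-connectivity, $E=V$. All devices end their period in round $t+1$, so every position becomes $0$. ∎

An *epoch of level $L$* starts when the top clock is $(L,0)$ and lasts $\tau(3L+1)$ rounds. Its *members* are the holders of the top clock. By Lemma A.2, membership is contagious during the epoch, and a member never joins again within it. Each member clears its working variables in the first round or on joining.

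The epoch is *good* if all devices are members at the end of the join phase and all have the same registers at the end of the spreading phase. Otherwise it is *bad*.

**Lemma A.4** (Good epochs). *After a good epoch all devices have position $0$, and they agree on the level, the cursor and $\sigma$. No device is promoted at its end. If the previous epoch was also good, the epoch performs one step of the program.*

*Proof.* No device joins after the join phase, and the registers agree throughout the alarm phase. So no member raises an alarm. Each register holds one of the loaded values and is at least its owner's loaded value. The common contents are therefore the maxima of the loaded values. All devices use these in (R3), which gives the first two claims.

If the previous epoch was good, all devices are members from the start and have the same $\sigma$. The graphs of the exchange slot add up to a connected multigraph with degrees below $\tau n$. The summaries are those of this multigraph, and $y^*$ is the largest offer. ∎

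**Lemma A.5** (Bad epochs). *If an epoch of level $L$ is bad, then $L<n$. At its end the top clock is $(2L,0)$, and the evidence of its holders covers $\{1,\dots,L\}$.*

*Proof.* Let $X_i$ be the set of alarmed members after $i$ slots of the alarm phase. In that phase, being an alarmed member is contagious: a neighbouring member sees the alarm, and any other neighbour joins and raises its own. A device in $X_i\setminus X_{i-1}$ has $\mu_3=i$ when it applies (R3) in the last round.

We claim that $X_1\ne\emptyset$. If some device is not a member after the join phase, Lemma A.1 gives a device that joins in the exchange slot and raises its alarm. Otherwise all devices are members, and their registers are not all equal. Registers do not change in the alarm phase, so some link in its first slot connects devices with different registers. This proves the claim.

The devices of $X_L$ are promoted. By Lemma A.2 they are exactly the holders of the new top clock $(2L,0)$. There are three cases.

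- *$X_L\ne V$.* Every slot of the alarm phase enlarges $X_i$. For the first slot this follows from the claim if $X_0=\emptyset$; in all other cases it follows from Lemma A.1. So the marks $\mu_3$ in $X_L$ cover $\{1,\dots,L\}$, and $L\le|X_L|<n$.
- *$X_L=V$, and some device was not a member after the join phase.* By Lemma A.1, $L<n$ and some device became a member in each slot $i$ of that phase. It set $\mu_0=i$ and kept this mark.
- *$X_L=V$, and all devices were members after the join phase.* For some $h$, the largest loaded value of $x_h$ failed to reach all devices. Holding it is contagious in the spreading phase. By Lemma A.1, $L<n$ and some device acquired it in each slot $i$. That device set $\mu_h=i$ and did not change $x_h$ again.

In each case the promoted devices copy the required marks into their evidence. ∎

By Lemmas A.3–A.5, the execution after $t_0$ is a sequence of epochs without gaps.

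**Lemma A.6** (Audit).

1. *No good epoch that comes after a bad epoch ends in a reset.*
2. *The epochs of level above $8n$ form an initial segment of at most $4n+2$ epochs, all of the same level.*

*Proof.* (1) Call an epoch of level $L\ge2$ *attested* if, at its start:

- the members' evidence covers $\{1,\dots,L/2\}$;
- the members have a common cursor;
- that cursor is $1$, or all devices are members.

By Lemma A.5, the epoch after a bad epoch is attested. Now consider a good attested epoch. Devices that join set their cursors to $1$, so all devices load the same cursor. Some initial member has that number in its evidence, so $e^*=1$ and there is no reset. The level and the evidence of the initial members are unchanged. By Lemma A.4 the next epoch is attested, and the claim follows by induction.

(2) The level increases only through a bad epoch, and then to less than $2n$. So the epochs of level above $8n$ form an initial segment with a single level $L$. All of them are good, by Lemma A.5.

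After the first of them, the devices share a cursor, and the evidence does not change until a reset. The evidence contains at most $4n$ numbers in total. Since $L/2>4n$, the next $4n+1$ values of the cursor are distinct, so one of them is missing. For that value $e^*=0$, and all devices reset. ∎

**Proof of Theorem 5.1.** By Lemmas A.5 and A.6(1), the levels of the bad epochs are strictly increasing powers of two below $n$. So there are at most $\lceil\log_2n\rceil$ bad epochs.

Call a maximal sequence of consecutive good epochs a *run*. The last run is infinite. The runs that follow bad epochs have constant, pairwise distinct levels below $2n$, whose sum is below $4n$.

Call a time *transient* if it falls in one of the following parts of the execution.

| Part | Total length |
|---|---|
| Before $t_0$ | $O(\tau L_0)$ |
| Epochs of level above $8n$ | $O(\tau nL_0)$ |
| Bad epochs | $O(\tau n)$ |
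| The remaining epochs among the first $K+2$ of each run | $O(\tau nK)$ |

At any other time, Lemma A.4 shows that the current run has already simulated at least $K+1$ consecutive steps, and the level is at most $8n$. So all outputs are correct, and all states have $O(S+\log n\tau)$ bits. This gives self-stabilisation, the eventual space and the number of faulty times.

Finally, there are finitely many graphs on $V$ and finitely many configurations of each size. The size of the states after a round is therefore bounded by a function of $n$, $\tau$ and their size before it. The number of transient times is bounded in terms of $n$, $\tau$ and $\beta$, so the protocol is bounded. ∎

## Appendix B. Proof of Proposition 6.1

**Lemma B.1** (Restart). *From any configuration, the program next reaches line 1 within $O(n)$ steps.*

*Proof.* Within $O(1)$ steps the program is at line 1, 2 or 7. Let $k$ be the number of classes, and let $u$ be the number of classes that contain a device with no weight.

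Consider a pass from line 2 back to line 2. Line 2 does not change $k$ or increase $u$. Line 3 finds a link of type $(A,B)$, so $a,b\ge1$ and $\omega$ is defined.

- If the pass ends at line 6, class $B$ becomes fully weighted, having been only partly weighted or unweighted. So $u$ decreases by one and $k$ is unchanged.
- If it ends at line 5, class $C$ contains a short device. It also contains a device that is not short, namely one attaining the maximum of $d$ in that class. So $k$ increases by one, and $u$ increases by at most two.

Thus $3(n-k)+u$, which lies between $0$ and $4n$, decreases in every pass. Each pass takes $O(1)$ steps. Each complete iteration of line 7 erases at least one weight, so there are at most $n$ of them. ∎

**Lemma B.2** (Correctness). *Started at line 1, the program stores the correct frequencies at line 8. Until then, all variables other than $\mathit{out}$ have $O(\log n\tau)$ bits.*

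*Proof.* Classes only split, so the devices of a class have the same input. We show that, until line 7, there is an integer $\rho\in\{1,\dots,n\}$ with the following property: in each class $C$, either no device has a weight or all have weight $|C|/\rho$.

When line 2 assigns weights, take $\rho$ to be the size of the chosen class. Line 5 preserves the property, since it erases the weights of the class that it splits.

Consider line 6. Class $A$ is weighted and class $B$ is not. Since $(A,B)$ is the largest open type, every endpoint of a link between these classes has $p=(A,B)$. So, for every device of either class, $d$ is its number of links to the other class. No device is short, so counting these links from both sides gives $a|A|=b|B|$. Hence $\omega a/b=|B|/\rho$.

When line 3 finds no open link, some device has a weight, and connectivity implies that all do. Line 7 then computes $Z_z=n_z/\rho$, and line 8 gives $n_z/n$.

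There are fewer than $n$ splits, so labels are at most $m+n$. Counts are below $\tau n$. Weights and entries of $Z$, in lowest terms, have numerators and denominators at most $n$. ∎

**Proof of Proposition 6.1.** By Lemma B.1, within $O(n)$ steps the program reaches line 1 and then completes a traversal from line 1 to line 8. By Lemma B.2, $\mathit{out}$ is then correct, and all later traversals rewrite the same value. The space bound holds from that point on. ∎

## Appendix C. Proof of Theorem 7.1

We use only the inputs $1$ and $2$. Write $\mathbf u$ for the output $(1,0,\dots,0)$.

**(1)** As $n_2$ ranges over $0,\dots,n-1$, the algorithm must produce $n$ distinct outputs. There are fewer than $2^{f(n)+1}$ states of at most $f(n)$ bits.

**(2)** Suppose that $f$ is such a bound. A device with two neighbours computes the same next state as the middle device of a three-device path started in the same three states. So, on all rings, every state after time $0$ has at most $f(3)$ bits. These states give finitely many outputs. But rings with $n_2=1$ require a different output for each $n$.

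**(3) and (4).** Start a static triangle with all inputs $1$ and all devices in state $s$. Let $\delta(s)$ be the first time at which they output $\mathbf u$. It is finite, by self-stabilisation.

Now take a ring of even size $n\ge4$ with alternating inputs, and initial states that depend only on the input. By symmetry, at time $t$ all devices with input $1$ have the same state $s_t$, which does not depend on $n$.

Suppose that $n\ge4\delta(s_t)+2$. At time $t$, rearrange the ring so that the devices with input $1$ are consecutive, and then keep it fixed. One of them has only devices with input $1$ and state $s_t$ within distance $\delta(s_t)$. For $\delta(s_t)$ rounds it evolves as a device of the triangle does, so it then outputs $\mathbf u$. Hence time $t+\delta(s_t)$ is faulty.

For (3), suppose that no time from $T(n)$ on is ever faulty. Then $\delta(s)\le T(3)$ for every $s$. Taking an even $n\ge4T(3)+4$ and $t=T(n)$ gives a contradiction.

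For (4), the sequence $s_t$ takes finitely many values, since it occurs in one execution on the ring of size four. So $\delta^*=\max_t\delta(s_t)$ is finite. For any even $n\ge4\delta^*+4$, the construction works for every $t$.

**(5)** Suppose that the algorithm has eventual space $f$. Let $\delta'(s)$ be the first time at which a single device with input $1$, started in state $s$, outputs $\mathbf u$. Let $\tau$ be one more than the maximum of $\delta'(s)$ over the states of at most $f(2,1)$ bits.

Take two devices with inputs $1$ and $2$, and repeat the following forever.

- Keep their link for at least one round, and until the first device has a state $s$ of at most $f(2,1)$ bits. This must happen, since a permanent link gives a connected network.
- Remove the link for $\delta'(s)$ rounds.

The resulting network is $\tau$-connected. The first device outputs $\mathbf u$ at the end of every repetition, so there are infinitely many faulty times. ∎

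## Appendix D. Proof of Theorem 8.1 and Theorem 8.2

Let $U_0$ be the largest first component of an initial guess. Put $U=\max(2\tau n,U_0+1)$ and $g^*=(U,(n_1,\dots,n_m))$.

**Lemma D.1** (No overflow). *No device overflows while holding $g^*$.*

*Proof.* The largest guess advances by at most one place per round. So no guess exceeds $g^*$ before an overflow at $g^*$. It suffices to disable overflow at $g^*$ and show that the entries stay in range.

Fix a coordinate $z$, and write $y_v$ for its value at $v$. The terms $n[\lambda(v)=z]-n_z$ have absolute value at most $n$, and their sum over $V$ is zero. In $\tau$ rounds, $y_v$ changes by at most $\tau nU^2\le U^3$.

Every device starts $g^*$ with $y_v=0$. By Lemma A.1, all devices hold $g^*$ within $\tau n$ rounds of its first appearance. Until then $|y_v|\le U^4$. From then on the sign terms cancel in pairs, so the mean $\bar y$ is constant, with $|\bar y|\le U^4$.

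Divide the remaining time into windows of $\tau$ rounds, and let $\Phi=\sum_v(y_v-\bar y)^2$. Consider a window with starting values $y_v$, range $D=\max_v y_v-\min_v y_v$, and total changes $\Delta_v$. We bound $\sum_v(y_v-\bar y)\Delta_v$.

- The input terms contribute at most $\tau n^2D\le U^2D/4$.
- Each occurrence of a link $\{u,v\}$ contributes $-U^2\epsilon\,(y_u-y_v)$, where $\epsilon$ is the sign of the current difference. That difference is within $2U^3$ of $y_u-y_v$, so $\epsilon\,(y_u-y_v)\ge|y_u-y_v|-4U^3$.
- There are at most $\tau n^2/2\le U^2/8$ such occurrences. By connectivity, their values $|y_u-y_v|$ add up to at least $D$.

Hence $\sum_v(y_v-\bar y)\Delta_v\le-\frac34U^2D+\frac12U^7$. Also $\sum_v\Delta_v^2\le\frac12U^7$. So the change in $\Phi$ over the window is at most $\frac32(U^7-U^2D)$.

If $D\ge U^5$, then $\Phi$ does not increase. If $D<U^5$, the window ends with $\Phi\le n(2U^5)^2\le U^{12}$. The same bound holds at the start of the first window, so it holds at all window boundaries. Therefore $|y_v|\le U^6+U^4+U^3\le U^7$ at all times. ∎

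**Proof of Theorem 8.1.** By Lemma D.1, no guess ever exceeds $g^*$. This gives the space bound, since $\log U=O(\log n\tau+\beta)$.

The largest guess never decreases, so it is eventually constant, say $(U',q)$ with $q$ of sum $N$. By Lemma A.1 it reaches all devices, and no device overflows afterwards. From then on $\sum_vy_z(v)$ changes by exactly $Nn_z-nq_z$ in every round. This sum stays bounded, so $q_z/N=n_z/n$ for every $z$. ∎

**Proof of Theorem 8.2.** As in Lemma A.2, the top clock goes from $(L,0)$ to $(L,3L)$ in $3L$ rounds, and all other clocks remain smaller. Consider the first time at which it is $(L,3L)$.

Suppose that all devices hold this clock, are satisfied, and have the same set $\Gamma$. None is late, so all took part in the whole second phase. Each set contains its owner's final colour, and contains only actual final colours. So $\Gamma$ is the set of all final colours, and the equations hold for the true class sizes. The outputs are therefore correct, and the configuration never changes again.

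Otherwise, some holder of the top clock is unsatisfied or, by connectivity, has a neighbour with a different clock or set in the next round. The top clock then becomes $(2L,0)$.

If $L\ge n$, the first alternative holds. By Lemma A.1, all devices join in the first phase and learn all final colours in the third. The number of colours cannot increase in each of $L\ge n$ rounds, so some round has no split. Its graph is connected, so its equations determine the class sizes up to scale.

The last level is thus below $2n$. The total time is at most $\sum_L(3L+1)<16n$, where $L$ ranges over the powers of two below $2n$. Only $O(n^2)$ colours are ever created, each referring to at most $n$ earlier ones. Storing each colour once gives states of polynomial size. ∎
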